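\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\h}{\mathfrak h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\title{Fibrewise ADE Resolutions and the Homotopy Groups of $\Gt$-Moduli Spaces}
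\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a generalised Kummer construction with holonomy $\Gt$. We show that each singular component of the form $T^3\times\C^2/G$ contributes one independent element to $\pi_2$ of the $\Gt$-moduli space for every positive root associated with $G$. This removes the homological partner and simple connectivity hypotheses from a theorem of Hertl and extends it from $G=\Z_2$ to all ADE groups. The space of resolution parameters also injects in real homology, and a root system of rank at least three makes every higher homotopy group of the moduli space infinite.

For Joyce's first example, we raise the lower bound for the rank of $\pi_2$ from $12$ to $150$ and show that all higher homotopy groups are infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $7$-manifold. A $\Gt$-structure on $M$ is a positive $3$-form, and it is torsion-free if it is parallel for the metric it defines. That metric has holonomy $\Gt$ exactly when $\pi_1(M)$ is finite. Joyce \cite{J1,J2} proved that the \emph{moduli space} $\cM(M)$ of torsion-free $\Gt$-structures modulo $\Diff(M)_0$ is a manifold of dimension $b_3(M)$. He also constructed the first examples, the \emph{generalised Kummer constructions}, by resolving flat orbifolds $T^7/\Gamma$.

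Crowley, Goette and Hertl \cite{CGH} discovered that $\pi_2(\cM(M))$ can be non-zero. Hertl \cite[Theorem A]{He} then bounded its rank from below for simply connected generalised Kummer constructions. His bound counts the singular components with neighbourhood $T^3\times D^4/\Z_2$ that have a \emph{homological partner}: a second such component spanning the same line in $H_3(T^7/\Gamma;\R)$.

Our first result needs no partner and allows every isotropy group. For a finite group $G\subset\mathrm{SU}(2)$, let $\h$ be the second real homology of the minimal resolution of $\C^2/G$, with inner product $\langle\,,\rangle$ equal to minus the intersection form. The integral classes of square $2$ form a root system $R$ of type ADE. Kronheimer's hyperk\"ahler resolutions are parametrised by
\[
\cP_G=\{\zeta\in\h\otimes\R^3:\langle\delta,\zeta\rangle\neq0\text{ for all }\delta\in R\}.
\]

\begin{thmx}\label{A}
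Let $M$ be a generalised Kummer construction in the sense of \cite[Chapter 11]{J2} with finite fundamental group. Let $S$ run over the components of the singular set of $T^7/\Gamma$ that have a neighbourhood isometric to $T^3\times D^4/G_S$ with $G_S\subset\mathrm{SU}(2)$. Varying their resolutions gives a map
\[
\cP=\prod_S\cP_{G_S}\longrightarrow\cM(M)
\]
that is injective on $\pi_2$ and on $H_*(-;\R)$. In particular,
\[
\pi_2(\cM(M))\supseteq\Z^N,\qquad N=\sum_S|R_S^+|,
\]
and the Poincar\'e series of $\cM(M)$ dominates $\prod_S\prod_j(1+m_{S,j}z^2)$ coefficientwise, where the $m_{S,j}$ are the exponents of $R_S$.
\end{thmx}

Throughout, homotopy groups of $\cM(M)$ refer to the path component containing the image of this map, which is the component of Joyce's structures. Since $\pi_2(\cP)=\Z^N$, varying these resolutions cannot give a larger subgroup.

The authors of \cite{CGH} ask whether resolutions of other ADE singularities produce homotopy classes beyond degree two. They do, in every degree. Put
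\[
K=S^3\vee S^3\vee S^3\vee S^4\vee S^4 .
\]

\begin{thmx}\label{B}
In Theorem \ref{A}, suppose that $n\geq1$ of the root systems $R_S$ have rank at least three. Then there is a map $K^n\to\cM(M)$ that is injective on real homotopy groups. Hence $\pi_k(\cM(M))\otimes\R\neq0$ for all $k\geq2$, and its dimension is at least $(n+o(1))\,2^{k-1}/k$.
\end{thmx}

The moduli space can have much more topology than the singular set suggests. The orbifold in Joyce's first example has twelve singular tori, all of type $A_1$.

\begin{thmx}\label{C}
Let $M$ be Joyce's first example, with $b_2=12$ and $b_3=43$. Then $\pi_2(\cM(M))\supseteq\Z^{150}$. Moreover, there is a map $K\to\cM(M)$ that is injective on real homotopy groups.
\end{thmx}

The table compares lower bounds for the rank of $\pi_2(\cM(M))$.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
& Joyce's first example & \cite[II, Example 8]{J1} & Example \ref{A3} below\\
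\hline
Hertl \cite{He} & 12 & 0 & 2\\
This article & 150 & 2 & 8\\
\hline
\end{tabular}
\end{center}

As in \cite{He}, we detect all classes in $B\hAut(M)_0$, where $\hAut(M)_0$ is the monoid of self-maps homotopic to the identity. Write $X_S$ for the minimal resolution of $D^4/G_S$. Theorems \ref{A} and \ref{B} follow from a topological statement.

\begin{thmx}\label{D}
Let $M$ be a closed oriented $7$-manifold with finite fundamental group that contains finitely many disjoint pieces $T^3\times X_S$. Let $f\colon\cP\to B\hAut(M)_0$ classify the bundle obtained by replacing each $X_S$ with Kronheimer's family. Then $f$ is injective on $\pi_2$ and on real homology. If $n$ of the $R_S$ have rank at least three, there is a map $K^n\to\cP$ whose composition with $f$ is injective on real homotopy groups.
\end{thmx}

The factor $T^3$ takes over the role of the partner. It turns a cubic invariant of a family of $4$-manifolds into a product of three classes of degree three, and such products vanish on $S^2\times M$.

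Two questions remain open here. We do not determine the exact rank of $\pi_2(\cM(M))$. Nor do we decide whether $\cP\to\cM(M)$ is injective on all real homotopy groups, because our invariants vanish on the Whitehead squares of the standard generators of $\pi_2(\cP)$.

We use several ideas from earlier work. Kronheimer observed that the $A_1$-family of $4$-manifolds is detected by its cohomology ring; see Lin \cite{Lin}. Smirnov \cite{Sm} built loops of diffeomorphisms from flops, and Baraglia \cite{Ba} studied the spheres linking the walls of the K3 period domain. Detecting homotopy automorphisms by derivations of homotopy Lie algebras follows \cite{BM}. The resolution used for Theorem \ref{C} is a case of the construction of Joyce and Karigiannis \cite{JK}, which we carry out in families.

\medskip\noindent
\textbf{Outline of the article:}
Section \ref{prelim} introduces the invariants and Section \ref{algebra} contains the algebra needed to evaluate them. Theorem \ref{D} is proved in Section \ref{top}, and Theorems \ref{A}--\ref{C} in Section \ref{geo}.

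\section{Preliminaries on Invariants of Fibrations}\label{prelim}

Homology and cohomology have real coefficients unless stated otherwise. For a pointed space $Z$, let $L(Z)$ be the graded Lie algebra with $L_k(Z)=\pi_{k+1}(Z)\otimes\R$ for $k\geq1$ and the Whitehead bracket, with the usual signs. It is free for a wedge of simply connected spheres \cite{FHT}.

Let $F\to E\to B$ be a fibration with simply connected base and a section $\sigma$. Then $L(F)$ is an ideal of $L(E)$, and
\[
D\colon L(B)\to\Der L(F),\qquad D_b=[\sigma_*b,-],
\]
is a Lie homomorphism. It is natural for fibrewise maps that preserve sections.

\begin{lemma}\label{inner}
If $b\in L_k(B)$ maps to zero in $L(B\hAut(F)_0)$, then $D_b$ is an inner derivation.
\end{lemma}
\begin{proof}
By linearity we may assume that $b$ is a sphere over which $E$ is fibre homotopy trivial. In $S^{k+1}\times F$ the section is the graph of some $\eta\in\pi_{k+1}(F)$, so $D_b=[\eta,-]$.
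\end{proof}

\begin{lemma}\label{triple}
Let $M$ be a $7$-manifold with $b_1(M)=0$. If an $M$-bundle $E\to S^2$ is fibre homotopy trivial, then every product of three classes in $H^3(E)$ vanishes.
\end{lemma}
\begin{proof}
All of $H^3(S^2\times M)$ is pulled back from $M$, and $H^9(M)=0$.
\end{proof}

Now let $Y$ be a compact, oriented, simply connected $4$-manifold whose boundary is empty or a rational homology sphere. We identify $H^2(Y)=H^2(Y,\partial Y)=H_2(Y)$. Let $E\to S^2$ be a $Y$-bundle with a section $\sigma$. If $\partial Y\ne\emptyset$, we require $\partial E=S^2\times\partial Y$ and take $\sigma$ constant in the boundary. Each $a\in H^2(Y)$ has a unique extension $\tilde a\in H^2(E,\partial E)$ vanishing on $\sigma$. The \emph{cubic form} of $E$ is
\[
C_E(a,a',a'')=\int_E\tilde a\,\tilde a'\,\tilde a'' .
\]
We abbreviate $C_E(a,a,a)$ to $C_E(a)$. The cubic form is additive in the class of the bundle with its section. For closed $Y$, changing the extensions or the section changes $C_E(a)$ by $\ell(a)\,(a\cdot a)$ for a linear form $\ell$.

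\begin{lemma}\label{cubicder}
There is a universal constant $c\neq0$ such that, if $C_E(a)=\sum_jn_j(\delta_j\cdot a)^3$, then
\[
D_{[S^2]}(x)=c\sum_jn_j(\delta_j\cdot x)[\delta_j,\delta_j]\qquad\text{for }x\in L_1(Y)=H_2(Y).
\]
\end{lemma}
\begin{proof}
We use Whitehead's exact sequence $H_4\to\mathrm{Sym}^2H_2\to\pi_3\otimes\R\to H_3$, whose first map is dual to the cup product. For $Y$, it shows that $Dx$ is determined by its pairings with the elements $\xi\in\mathrm{Sym}^2H^2(Y)$ whose product vanishes in $H^4(Y)$.

For such $\xi$, the product of $\tilde\xi$ in $H^4(E)$ equals $u\tilde m$, where $u$ is the generator of $H^2(S^2)$ and $m\in H^2(Y)$. Multiplying by $\tilde x$ gives $m\cdot x=C_E(\xi,x)$. By the sequence for $E$, the tensor $\tilde\xi-u\tilde m$ annihilates the relation $[\sigma,x]-Dx=0$. As the extensions vanish on $\sigma$, this says that $\xi(Dx)$ is a universal non-zero multiple of $m\cdot x$.
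\end{proof}

The following is the classical formula for an Atiyah flop.

\begin{lemma}\label{flop}
Let $Z_\pm\to\Delta$ be smooth families of complex surfaces over a disc, with fibre $Y$, which are the two small resolutions of a threefold with one ordinary double point. Let $\delta$ be the class of the exceptional curve in $Z_+$. Give $E=Z_+\cup(-Z_-)\to S^2$ a section that avoids the exceptional curves and agrees on the two halves. Then $C_E(a)=(\delta\cdot a)^3$.
\end{lemma}
\begin{proof}
Represent $a$ by closed forms $a_\pm$ on $Z_\pm$ that agree away from small neighbourhoods of the exceptional curves and vanish near the boundaries of the fibres. They glue to $\tilde a$. The common blow-up has exceptional divisor $Q=\CP^1\times\CP^1$ with normal bidegree $(-1,-1)$. With $n=\delta\cdot a$, the form $a_+$ has bidegree $(n,0)$ on $Q$, so $a_--a_+$ represents $n$ times the Thom class of $Q$. Hence
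\[
\int a_-^3-\int a_+^3=3n\,a_+^2Q+3n^2a_+Q^2+n^3Q^3=0-3n^3+2n^3=-n^3.\qedhere
\]
\end{proof}

\section{Derivations Associated with a Root System}\label{algebra}

Let $R\subset\h$ be an irreducible ADE root system of rank $r$, with roots of square $2$.

\begin{lemma}\label{cubes}
The cubic polynomials $\langle\delta,-\rangle^3$, $\delta\in R^+$, are linearly independent.
\end{lemma}
\begin{proof}
Suppose $\sum n_\delta\langle\delta,x\rangle^3=0$. Applying the Laplacian gives $\sum n_\delta\langle\delta,x\rangle=0$. Subtract the two identities and evaluate at $\epsilon\in R^+$. Since $\langle\delta,\epsilon\rangle\in\{0,\pm1\}$ for $\delta\neq\epsilon$, what remains is $6n_\epsilon=0$.
\end{proof}

Assume now that $r\geq3$. Place $\h$ in degree one, choose an orthonormal basis $x_1,\dots,x_r$, and let
\[
U=T(\h)/(q),\qquad q=x_1^2+\dots+x_r^2,
\]
where $T(\h)$ is the tensor algebra. Brackets are graded commutators. For $\delta\in R$, let $\tau_\delta$ be the odd derivation of $T(\h)$ with $\tau_\delta(x)=\langle\delta,x\rangle\,\delta^2$ for $x\in\h$. It kills $q$, so it acts on $U$.

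After complexifying, put $u=x_1+ix_r$ and $v=x_1-ix_r$. Order words of equal length lexicographically by $u>x_2>\dots>x_{r-1}>v$. The leading word of $q$ is $uv$, which does not overlap itself. By the diamond lemma \cite{Be}, the words not containing $uv$ form a basis of $U\otimes\C$. We call them \emph{normal}. An element of the tensor algebra with normal leading word is non-zero in $U\otimes\C$. Left multiplication by $v$ preserves normal words, so
\begin{equation}\label{faithful}
\eta\in U,\quad\h\,\eta=0\quad\Longrightarrow\quad\eta=0 .
\end{equation}

\begin{prop}\label{free}
Fix a subsystem $A_3\subseteq R$. There are three brackets $[\tau_\delta,\tau_\epsilon]$ and two brackets $[\tau_{\delta'},[\tau_\delta,\tau_\epsilon]]$, with all roots in this subsystem, that freely generate a graded Lie subalgebra of $\Der U$.
\end{prop}
\begin{proof}
Choose the basis so that the subsystem is $\{\pm x_j\pm x_k:j<k\leq3\}$.

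Suppose first that $r=3$. From the definition,
\[
[\tau_\delta,\tau_\epsilon](x)=\langle\delta,\epsilon\rangle\bigl(\langle\epsilon,x\rangle[\delta^2,\epsilon]+\langle\delta,x\rangle[\epsilon^2,\delta]\bigr).
\]
Let $\langle\delta,\epsilon\rangle=-1$, and let $\nu=x_1\pm x_2\pm x_3$ be orthogonal to $\delta$ and $\epsilon$. The relation $q=0$ reads $\nu^2=-(2\delta^2+[\delta,\epsilon]+2\epsilon^2)$. Evaluating on $\delta$, $\epsilon$ and $\nu$ now gives $[\tau_\delta,\tau_\epsilon]=\ad(\nu^2)$.

The four elements $\nu^2$ span the same space $Q_2$ as the three elements $p_{jk}=[x_j,x_k]$, $j<k$. We have $[\tau_{\delta'},\ad p]=\ad(\tau_{\delta'}p)$ and, up to permuting indices,
\[
\tau_{x_1\pm x_2}(p_{12})=0,\qquad\tau_{x_1\pm x_2}(p_{23})=[p_{12},x_3].
\]
So the triple brackets span $\ad Q_3$, where $Q_3$ is spanned by $[p_{12},x_3]$, $[p_{13},x_2]$ and $[p_{23},x_1]$. These three elements sum to zero. Writing $z=x_2$, the space $(Q_2\oplus Q_3)\otimes\C$ is spanned by
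\[
u^2-v^2,\quad[u,z],\quad[v,z],\quad[u^2-v^2,z],\quad[[u,z],v]-[[v,z],u].
\]
Their leading words are $uu$, $uz$, $zv$, $uuz$ and $uzv$.

None of these words begins with $v$, so all their concatenations are normal. A concatenation also determines its first factor, and hence all its factors. If it begins with $z$, that factor is $zv$. If it begins with $uz$, the factor is $uzv$ exactly when the third letter is $v$. If it begins with $uu$, the factor is $uuz$ exactly when the third letter is a $z$ not followed by $v$.

Thus $Q_2\oplus Q_3$ has dimension five and freely generates an associative subalgebra of $U$. This subalgebra contains the free graded Lie algebra on $Q_2\oplus Q_3$ and has no central elements of positive degree. So $\ad$ is injective on that Lie algebra. Choose brackets that form bases of $\ad Q_2$ and $\ad Q_3$.

If $r>3$, let $\h'$ be the span of $x_1,x_2,x_3$. Their leading letters are $u,x_2,x_3$, so $T(\h')$ embeds in $U$. A Lie polynomial in the five brackets that vanishes on $U$ therefore vanishes on $T(\h')$, and hence on $T(\h')/(x_1^2+x_2^2+x_3^2)$. It is zero by the first case.
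\end{proof}

The free Lie algebra in the proposition is $L(K)$. It is non-zero in each degree $m\geq2$. Its enveloping algebra has Hilbert series
\[
(1-3z^2-2z^3)^{-1}=(1+z)^{-2}(1-2z)^{-1},
\]
so the Poincar\'e--Birkhoff--Witt formula gives $\dim L_m(K)\sim2^m/m$.

\section{Real Homotopy Theory of ADE Resolutions}\label{top}

\subsection{Topological properties of Kronheimer's families}

The space $\cP_G$ is simply connected. The group $\pi_2(\cP_G)$ is free abelian on the spheres $s_\delta$, $\delta\in R^+$, that link the walls $\langle\delta,\zeta\rangle=0$. The ring $H^*(\cP_G)$ is generated in degree two and has Poincar\'e polynomial $\prod_j(1+m_jz^2)$ \cite{Mo}. When compactness is needed, we replace $\cP_G$ by a compact submanifold onto which it deformation retracts.

We use three properties of Kronheimer's construction \cite{Kr}; for the third see also \cite{CS}.
\begin{enumerate}
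\item[(K1)] There is a smooth bundle over $\cP_G$ of ALE hyperk\"ahler manifolds $(X_\zeta,\omega_1,\omega_2,\omega_3)$, diffeomorphic to the minimal resolution of $\C^2/G$, with periods $[\omega_j]=\zeta_j$. Every such ALE manifold occurs.
\item[(K2)] There are charts at infinity, smooth in $\zeta$, in which $\omega_j=\omega_j^{\rm flat}+d\lambda_j$ with $|\nabla^k\lambda_j|=O(|x|^{-3-k})$, uniformly for $\zeta$ in a compact set.
\item[(K3)] Put $\zeta_\C=\zeta_2+i\zeta_3$. For the first complex structure, the natural maps $X_\zeta\to X_{(0,\zeta_\C)}$ simultaneously resolve the semiuniversal deformation of $\C^2/G$, pulled back to $\h\otimes\C$.
\end{enumerate}
The form of (K2) comes from the proof of \cite[Proposition 3.14]{Kr}. There $\C^2$ is a quaternionic subspace of the zero level of the moment map. The implicit function theorem moves $x\in\C^2$ to a point $x+\nu(x,\zeta)$ of level $\zeta$, with $\nu$ orthogonal to $\C^2$. Homogeneity gives $|\nabla^k\nu|=O(|\zeta||x|^{-1-k})$, and one takes $\lambda_j=\frac12\omega_j(\nu,d\nu)$.

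Truncating the ends gives a bundle $\mathcal X\to\cP_G$ with compact fibre $X$ and trivialised boundary. The manifold $X$ is homotopy equivalent to a wedge of $2$-spheres, so $L(X)\subset T(\h)$ is the free Lie algebra on $\h$.

\begin{prop}\label{ale}
The cubic form of $s_\delta^*\mathcal X$ is $\pm\langle\delta,-\rangle^3$, and $D_{s_\delta}$ is a non-zero multiple of the derivation $x\mapsto\langle\delta,x\rangle\delta^2$.
\end{prop}
\begin{proof}
Take a small complex disc $\Delta$ transverse to $\delta^\perp\otimes\C$ at a generic point. Represent $s_\delta$ by the boundary of the cylinder $\zeta_1\in[-1,1]\,\delta$, $\zeta_\C\in\Delta$. Over $\Delta$, the deformation in (K3) has a single singular point, of the form $xy+z^2=\tau^2$. The top and bottom of the cylinder give small resolutions whose exceptional curves have the opposite classes $\pm\delta$. Over the side, the resolution maps are isomorphisms. Now apply Lemmas \ref{flop} and \ref{cubicder}.
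\end{proof}

Let $X^+=X/\partial X$. Rationally, it is $X$ with a $4$-cell attached along a non-zero multiple of $q$. Adjoin to $U$ a generator $e$ of degree one, and let
\[
\hat U=U\oplus UeU,\qquad UeU\cong U\otimes U,
\]
be the quotient by all words containing $e$ twice. There is a Lie homomorphism
\begin{equation}\label{toU}
L(X^+\vee\CP^\infty)\longrightarrow\hat U
\end{equation}
that is the identity on $\h$ and sends the generator of $\pi_2(\CP^\infty)$, also written $e$, to $e$. To define it, take the cellular Lie model \cite[\S24]{FHT} and send the generators of all cells of dimension greater than two to zero. We write $\eta_0\in U$ for the first component of the image of $\eta$.

\subsection{Family resolutions of seven-manifolds}

In the situation of Theorem \ref{D}, let
\begin{equation}\label{bundle}
E=\Bigl(\cP\times\bigl(M\setminus\textstyle\bigsqcup_ST^3\times\operatorname{int}X_S\bigr)\Bigr)\cup\bigsqcup_ST^3\times\mathcal X_S\longrightarrow\cP,
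\end{equation}
where each $\mathcal X_S$ is pulled back from its factor of $\cP$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $0\neq b\in\pi_2(\cP)$. By Proposition \ref{ale} and Lemma \ref{cubes}, there are $S$ and $a\in H^2(X_S)$ with $C_{b^*\mathcal X_S}(a)\neq0$. Let $\vartheta_1,\vartheta_2,\vartheta_3$ be a basis of $H^1(T^3;\Z)$. The relative classes $\vartheta_j\tilde a$ extend by zero to classes $\phi_j\in H^3(b^*E)$, and
\[
\int_{b^*E}\phi_1\phi_2\phi_3=\pm C_{b^*\mathcal X_S}(a)\neq0 .
\]
By Lemma \ref{triple}, $f_*b\neq0$. So $f$ is injective on $\pi_2$.

Both $\cP$ and $B\hAut(M)_0$ are simply connected, so $f^*$ is surjective on $H^2$ by the Hurewicz theorem. As $H^*(\cP)$ is generated in degree two, $f^*$ is surjective in all degrees. Hence $f$ is injective on homology.

For each $S$ of rank at least three, map $K$ to $\cP_{G_S}$ by the five Whitehead products of the $s_\delta$ that correspond to the brackets in Proposition \ref{free}. By Propositions \ref{free} and \ref{ale}, it remains to prove the following. \emph{If a homogeneous element $b\in L(\cP)$ satisfies $f_*b=0$, then for each such $S$ the derivation $D_b$ of $L(X_S)$ induces zero on $U$.}

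Fix $S$, write $X=X_S$, and use a constant section in $T^3\times\partial X$. Define a map $\pi\colon M\to X^+\vee\CP^\infty$ as follows. On $T^3\times X$ it is the projection to $X^+$. On an outer collar it is
\[
T^3\times\partial X\times[0,1]\longrightarrow S^1\times[0,1]\longrightarrow S^2\subset\CP^\infty,
\]
where we project to the first circle and collapse the two ends to the poles. It is constant on the rest of $M$. The same formulas define a fibrewise map from $E$ to a bundle with fibre $X^+\vee\CP^\infty$, in which $D_be=0$.

The image of $\pi_*\colon L(M)\to L(X^+\vee\CP^\infty)$ contains $\h$. We claim that it also contains $[e,x]$ for $x\in\h$. Since $\pi_1(M)$ is finite, the loop $l$ that runs $m$ times around the first circle bounds a disc $\Delta\colon D^2\to M$ for some $m>0$. The generator of $H^2(\CP^\infty)$ pulls back, up to sign, to the coboundary of $\vartheta_1$ in $H^2(M,T^3\times X)$. So $\pi\circ\Delta$ represents $\pm me+x'$ with $x'\in\h$. Given $x\colon(D^2,S^1)\to(X,*)$, map
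\[
S^3=(S^1\times D^2)\cup(D^2\times S^1)\longrightarrow M
\]
by $l\times x$ on the first piece and by $\Delta\circ\mathrm{pr}_1$ on the second. Its composition with $\pi$ is, by definition, the Whitehead product $[\pm me+x',x]$. This proves the claim.

By Lemma \ref{inner} and naturality, there is $\eta\in L(X^+\vee\CP^\infty)$ such that the derivation $D_b-\ad\eta$ vanishes on the image of $\pi_*$. It kills $x$ and $[e,x]$ and sends $e$ to $-[\eta,e]$. Therefore $[[\eta,e],x]=0$ for all $x\in\h$. Apply \eqref{toU} and keep the terms that end in $e$. This gives $x\eta_0=0$, so $\eta_0=0$ by \eqref{faithful}. Hence $D_bx=[\eta_0,x]=0$ in $U$.
\end{proof}

\section{Applications to $\Gt$-geometry}\label{geo}

We need two results on families of $\Gt$-structures.

\begin{theorem}[{\cite[Theorem 11.6.1]{J2}, \cite[Theorem 6.2]{CGH}}]\label{joyce}
For each $\mu>0$ there is $\varepsilon>0$ with the following property. On a bundle of closed $7$-manifolds over a compact base, let $\varphi$ and $\upsilon$ be continuous families of closed positive $3$-forms and closed $4$-forms. Put $\psi=\varphi-*\upsilon$. Suppose that, for a continuous function $t>0$ on the base, the fibres have injectivity radius at least $t/\mu$, curvature at most $\mu t^{-2}$, and
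\begin{equation}\label{small}
\|\psi\|_{C^0}+t^{-7/2}\|\psi\|_{L^2}+t^{1/2}\|d^*\psi\|_{L^{14}}\leq\varepsilon .
\end{equation}
Then Joyce's iteration deforms $\varphi$ into a continuous family of torsion-free $\Gt$-structures.
\end{theorem}

The cited statements assume that $t$ is small and bound the left side of \eqref{small} by a multiple of $t^{1/2}$. Our hypotheses are scale invariant, so one reduces to that case by rescaling $t$ to a fixed small value.

\begin{theorem}[{\cite[Theorem B and Corollary C]{CGH}}]\label{compare}
Let $\pi_1(M)$ be finite, and let $h\cM(M)$ be the homotopy quotient of the space of torsion-free $\Gt$-structures by $\Diff(M)_0$. Over each path component, $h\cM(M)\to\cM(M)$ is a fibration whose fibre is the classifying space of a finite group.
\end{theorem}

This map is therefore injective on $\pi_k$ for $k\geq2$ and bijective on real homology. An $M$-bundle over a simply connected base $B$ with a fibrewise torsion-free $\Gt$-structure gives a lift of $B\to B\hAut(M)_0$ to $h\cM(M)$. So injectivity on these groups passes from $B\to B\hAut(M)_0$ to $B\to\cM(M)$.

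For a triple of closed $2$-forms on a $4$-manifold and orthonormal coordinates $y_j$ on $T^3$, we put
\begin{equation}\label{product}
\varphi=dy_{123}-\sum_jdy_j\wedge\omega_j,\qquad
\upsilon=\tfrac12\omega_1^2-dy_{23}\wedge\omega_1-dy_{31}\wedge\omega_2-dy_{12}\wedge\omega_3 .
\end{equation}
If the triple is hyperk\"ahler, then $\varphi$ is torsion-free and $\upsilon=*\varphi$.

\subsection{Generalised Kummer constructions}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
For small $t$, Joyce \cite[\S11.5, Theorem 11.5.7]{J2} constructs forms on $M$ that satisfy the hypotheses of Theorem \ref{joyce}, with $\mu$ fixed and the left side of \eqref{small} of order $t^{1/2}$. They are the flat forms outside a small neighbourhood of the singular set. We keep them near all singular components other than the $S$.

Near $S$ the flat structure has the form \eqref{product}. We replace its triple by that of $X_\zeta$, with lengths multiplied by $t$, and cut off the forms $\lambda_j$ of (K2) on a fixed annulus. The new contribution to $\psi$ is supported on that annulus, where it is $O(t^4)$ with all derivatives. This estimate and the bounds on curvature and injectivity radius are uniform on compact sets of parameters.

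By Theorem \ref{joyce}, the bundle \eqref{bundle} carries a fibrewise torsion-free $\Gt$-structure. Theorems \ref{D} and \ref{compare} give the injectivity statements. The numerical bounds follow from the descriptions of $\cP_G$ and $L(K)$ above.
\end{proof}

\begin{example}
The orbifold in \cite[II, Example 8]{J1} has two components $T^3\times D^4/\Z_2$. They are not partners, so the theorem of \cite{He} gives no information, as noted there. Theorem \ref{A} gives $\Z^2\subseteq\pi_2(\cM(M))$ and $H_4(\cM(M))\neq0$.
\end{example}

\begin{example}\label{A3}
Let $T^7=\C^2/\Z[i]^2\times\R^3/\Z^3$, with $\omega_1$ the standard K\"ahler form and $\omega_2+i\omega_3=dz_1\wedge dz_2$. Put $p=(1+i)/2$. The maps
\begin{align*}
\alpha(z;y)&=(iz_1,-iz_2;\,y_1,y_2,y_3),\\
\beta(z;y)&=(p-z_1,z_2;\,y_1,-y_2,-y_3),\\
\gamma(z;y)&=(\bar z_1,\bar z_2+p;\,-y_1,y_2,\tfrac12-y_3)
\end{align*}
generate a group $\Gamma$ of order $16$ preserving \eqref{product}. Its lift to $\R^7$ is generated by elements with fixed points, so $T^7/\Gamma$ is simply connected.

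The group $\Gamma/\langle\alpha\rangle$ permutes the four tori $\{0,p\}^2\times T^3$ freely, giving one component $T^3\times D^4/\Z_4$. The group $\Gamma/\langle\beta\rangle$ permutes the sixteen fixed tori of $\beta$ freely, giving two components $T^3\times D^4/\Z_2$.

The remaining fixed tori of $\alpha^2$ form three orbits, lying in three further components. The first component contains circles of $\C^3/\Z_4$-points fixed by $\alpha\beta$. The second contains the fixed tori of $\alpha^{\pm1}\gamma$ and circles of $\C^3/\Z_2^2$-points. The third is a free $\Z_2$-quotient of $T^3\times D^4/\Z_2$. Resolve them crepantly for the complex structures transverse to $y_1$, $y_2$ and $y_3$ respectively. We use the symmetric resolution of $\C^3/\Z_2^2$, Eguchi--Hanson spaces of equal size, and the Ricci-flat metrics of \cite[Chapter 9]{J2}.

The resulting manifold is simply connected. Theorem \ref{A} gives $N=6+1+1=8$, and Theorem \ref{B} applies with $n=1$.
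\end{example}

\subsection{Joyce's first example and families of K3 surfaces}

Keep the flat torus of Example \ref{A3}, with $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. From now on $M$ is Joyce's first example \cite[\S12.2]{J2}. It is simply connected and resolves the quotient by
\begin{align*}
\alpha(z;y)&=(-z_1,-z_2;\,y_1,y_2,y_3),\\
\beta(z;y)&=(\tfrac i2-z_1,z_2;\,y_1,-y_2,-y_3),\\
\gamma(z;y)&=(\tfrac12-\bar z_1,\tfrac12-\bar z_2;\,-y_1,y_2,-y_3).
\end{align*}
Let $Y$ be the Kummer surface obtained by blowing up $T^4/\alpha$. The group $A=\langle\beta,\gamma\rangle\cong\Z_2^2$ acts on $Y$ and permutes the sixteen exceptional curves freely. The element $\beta\gamma$ acts freely on $Y$. Each of $\beta,\gamma$ fixes two disjoint tori, which the other exchanges.

Call a hyperk\"ahler triple on $Y$ \emph{equivariant} if \eqref{product} is $A$-invariant. Yau's theorem gives such triples, the \emph{Kummer triples}, with $\omega_2+i\omega_3=dz_1\wedge dz_2$ and exceptional curves of equal small area. For any equivariant triple, $\beta$ is holomorphic for the first complex structure and $\gamma$ for the second. Near each singular component, $(Y\times T^3)/A$ is
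\[
S^1\times(\C\times Y)/(-1,\iota),\qquad\iota\in\{\beta,\gamma\},
\]
and $\varphi=dx\wedge\omega_Z+\operatorname{Re}\Omega$ for the product Calabi--Yau structure $(\omega_Z,\Omega)$ on $\C\times Y$. We resolve it by blowing up the fixed curve $C$. For a Kummer triple, the curves $C$ have the same orientations as in the flat orbifold, so the result is $M$; compare \cite[\S7.3]{JK}.

\begin{prop}\label{K3family}
Let $\mathcal Y\to B$ be a smooth $A$-equivariant bundle with fibre $Y$ over a compact manifold, with fibrewise equivariant hyperk\"ahler triples. Then the fibrewise blow-up of $(\mathcal Y\times T^3)/A$ carries a fibrewise torsion-free $\Gt$-structure.
\end{prop}
\begin{proof}
All choices below are made smoothly over $B$, and the estimates are uniform by compactness. Let $z$ be the coordinate on $\C$. Near a point of $C$, choose holomorphic coordinates on $Y$ with $\iota(\xi,w)=(\xi,-w)$. By Taylor expansion, an invariant K\"ahler potential on $Y$ is the sum of a smooth function of $(\xi,w^2)$, a term $g(\xi)|w|^2$ with $g>0$, and a smooth remainder $O(|w|^4)$. Patch the last two terms to functions $f_2$ and $f_4$, using a partition of unity on $Y/\iota$, and put $h=|z|^2+f_2$. Two invariant potentials differ by a pluriharmonic function of $(\xi,w^2)$. Hence
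\[
\omega'=\omega_Z-\tfrac i2\ddb(h+f_4)
\]
is pulled back from a smooth form on $Y/\iota$.

The Eguchi--Hanson potential is
\[
s+k(s)=\sqrt{1+s^2}+\log s-\log\bigl(1+\sqrt{1+s^2}\bigr),
\]
where $k^{(j)}(s)=O(s^{-1-j})$ at infinity. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small fixed $h_0$ and $t^2\ll h_0$, set
\[
\omega_t=\omega_Z+\tfrac i2\ddb\bigl(\chi(h/h_0)\,t^2k(h/t^2)-\chi(h/t^2)f_4\bigr).
\]
This form is smooth on the blow-up, because $\omega'$, $h^2$ and $\ddb\log h$ extend smoothly. The form $\Omega$ extends as a holomorphic volume form.

Fix a point of $C$ as origin. Write $O_j$ for a smooth function of $(\xi,w^2)$ that vanishes to order $j$ in $(\xi,w)$. After a substitution $\xi\mapsto c_0\xi+c_1\xi^2+c_2w^2$, $w\mapsto(c_3+c_4\xi)w$, the form $\omega'$ has a potential $|\xi|^2+O_4$, and $f_2=(1+O_2)|w|^2$. The Monge--Amp\`ere equation then gives $\Omega=(1+O_2)\,dz\wedge d\xi\wedge dw$, up to a constant phase.

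Put $\rho^2=t^2+h$. On the region $|\xi|\leq\rho$, the pair $(\omega_t,\Omega)$ thus differs by $O(\rho^2)$ from the product of $\C$ with Eguchi--Hanson space, and each derivative costs a factor $\rho^{-1}$. So $\omega_t$ is K\"ahler, with curvature $O(t^{-2})$ and injectivity radius at least a fixed multiple of $t$.

Let $m=\omega_t^3/\omega_Z^3-1$. For $h\leq2t^2$ we have $m=O(t^2)$, and for $h\geq h_0$ we have $m=O(t^4)$. In between, expand $\omega_t^3-\omega_Z^3$ in powers of $\omega_t-\omega_Z=O(t^4\rho^{-4})$. The terms cancel in the product model, and each factor differs from its model by a relative error $O(\rho^2)$. Altogether,
\[
|m|+\rho|\nabla m|=O(t^4\rho^{-2}).
\]
Take $\varphi=dx\wedge\omega_t+\operatorname{Re}\Omega$ and $\upsilon=\frac12\omega_t^2-dx\wedge\operatorname{Im}\Omega$. In a unitary frame adapted to $\Omega$, the form $\psi$ is a smooth function of $m$ that vanishes at $m=0$. Hence
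\[
\|\psi\|_{C^0}=O(t^2),\qquad\|\psi\|_{L^2}=O(t^4|\log t|^{1/2}),\qquad\|d^*\psi\|_{L^{14}}=O(t),
\]
and Theorem \ref{joyce} applies for small $t$.
\end{proof}

\begin{lemma}\label{basepoint}
For a Kummer triple with sufficiently small exceptional curves, Proposition \ref{K3family} gives a point in the path component of Joyce's structure.
\end{lemma}
\begin{proof}
Let $\hat\omega_t$ be the K\"ahler form on $Y$ obtained by cutting off Eguchi--Hanson potentials of size $t$ on fixed annuli. Its Monge--Amp\`ere error is $O(t^4)$. The Kummer triple has $\omega_1=c_t(\hat\omega_t+i\ddb u_t)$, where $c_t=1+O(t^4)$ and $u_t$ has mean zero.

After dividing lengths by $t$, the geometry is uniformly bounded and the error is $O(t^2)$ in each Sobolev norm $L^2_k$. The norm $\|i\ddb u\|_{L^2}$ is a fixed multiple of $\|\Delta u\|_{L^2}$, so local elliptic estimates give $\|i\ddb u\|_{L^2_k}\leq C_k\|\Delta u\|_{L^2_k}$ uniformly in $t$. The contraction principle then bounds $i\ddb u_t$ by $O(t^2)$ in these norms. At the original scale,
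\[
\|\Delta u_t\|_{L^2}=O(t^4),\qquad|\nabla^ji\ddb u_t|=O(t^{2-j}).
\]
The Poincar\'e inequality is uniform, because the Kummer metrics are Ricci-flat of bounded diameter. With Schauder estimates, it gives $u_t=O(t^4)$ with all derivatives on a fixed neighbourhood $V$ of the fixed curves on which $\hat\omega_t$ is flat.

Let $\chi_V$ be an invariant cut-off function, supported in $V$ and equal to $1$ near these curves. With $u_0=0$ and $c_0=1$, consider
\[
\omega_1^s=c_{st}\bigl(\hat\omega_t+i\ddb((1-\chi_V)su_t+\chi_Vu_{st})\bigr),\qquad s\in[0,1].
\]
The Monge--Amp\`ere error is $O(t^4)$, its derivative is $O(t^3)$, and it vanishes near the fixed curves. So the local construction in Proposition \ref{K3family}, with the same $t$, gives a path of forms to which Theorem \ref{joyce} applies. At $s=0$ this is Joyce's construction, and at $s=1$ it is that of Proposition \ref{K3family}. The constants near the fixed curves are independent of $t$. We may therefore keep the Kummer triple fixed and decrease the second gluing parameter continuously to any smaller positive value.
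\end{proof}

\subsection{Walls in the period domain}

Decompose $H^2(Y)=H_0\oplus H_1\oplus H_2\oplus H_3$ into eigenspaces of $A$, with $H_0$ invariant and $[\omega_j]\in H_j$. We write $\delta_j$ for the components of a class $\delta$. The exceptional curves contribute four negative dimensions to each summand, and the flat classes add a hyperbolic plane to each of $H_1,H_2,H_3$. A \emph{root} now means an integral class of self-intersection $-2$.

Consider orthogonal triples $\kappa$ of classes of square $[\omega_2]^2$, in the connected component of the Kummer periods. By the Torelli theorem, those not orthogonal to any root parametrise a smooth family of marked hyperk\"ahler K3 surfaces. Every lattice isometry matching two such triples is induced by a unique isometry of the surfaces \cite[12.K]{Bes}, \cite{Ba,BR}. So $A$ acts on the part of this family where $\kappa_j\in H_j$. There $\kappa$ lies in a product $\mathcal D$ of three hyperbolic $5$-spaces. The \emph{walls} $\delta^\perp\cap\mathcal D$ form a locally finite family. Those of codimension one come from roots in $H_0\oplus H_j$.

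Let $F_1\in H_1$ and $F_2\in H_2$ be the classes of fixed curves of $\beta$ and $\gamma$, with their complex orientations. Up to sign, they are the classes of generic tori in the directions $\partial_3\wedge\partial_4$ and $\partial_2\wedge\partial_4$, where $\partial_j=\partial/\partial x_j$. Let $\cG$ be the group of isometries of $H^2(Y;\Z)$ that commute with $A$, preserve $\mathcal D$, and fix $F_1$ and $F_2$.

Let $\cC\subset\mathcal D$ be the chamber cut out by the walls of codimension one that contains the Kummer periods. The complement $\cC^\circ$ of all walls in $\cC$ is connected.

\begin{lemma}\label{chamber}
The group $\cG$ preserves $\cC$.
\end{lemma}
\begin{proof}
The invariant lattice of the Enriques involution $\beta\gamma$ has all squares divisible by four, so $H_0\oplus H_3$ contains no root.

Let $\delta\in H_0\oplus H_j$ be a root with $j\in\{1,2\}$, and suppose $\delta\cdot\kappa_j>0$ at a Kummer period. For the $j$-th complex structure, $\delta$ is effective and $F_j$ is the fibre class of an elliptic fibration. So $\delta\cdot F_j\geq0$. The corresponding involution acts non-trivially on the base $\CP^1$, and the fibres over its two fixed points are the smooth fixed curves. It therefore permutes the reducible fibres freely. If $\delta\cdot F_j=0$, then $\delta$ is an invariant class supported on fibres. Its square is then a sum of pairs of equal even numbers, which contradicts $\delta^2=-2$.

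Hence $\cC$ is defined by $(\delta\cdot\kappa_j)(\delta\cdot F_j)>0$ for all such roots. These conditions are $\cG$-invariant.
\end{proof}

Call a root $\delta$ \emph{good} if $A\delta$ consists of four orthogonal roots and $\pm A\delta$ is the set of all roots orthogonal to some $\kappa\in\cC$. By Lemma \ref{chamber}, $\cG$ preserves the set of good roots.

The fibration of $Y$ induced by $z_1$ has four fibres of type $I_0^*$, permuted freely by $A$. Write the one over $z_1=0$ as $F_1=2E_0+E_1+E_2+E_3+E_4$, where $E_1,\dots,E_4$ are the exceptional curves at $z_2=0,\frac i2,\frac12,\frac{1+i}2$. The classes $E_0,\dots,E_3$ generate a root system $D_4$.

\begin{lemma}\label{span}
All roots of this system $D_4$ are good. The tensors $\delta_1\otimes\delta_2\otimes\delta_3$, for $\delta$ good, span a space of dimension at least $150$.
\end{lemma}
\begin{proof}
A root orthogonal to the periods of the flat orbifold is, up to sign, an effective class of area zero, and so an exceptional curve. Thus the flat periods lie in $\cC$. Near them there are only the walls of $E_1,\dots,E_4$, which meet transversally. So $E_1$ is good. For $\delta\in D_4$, the product of the reflections in the four roots $A\delta$ lies in $\cG$. Hence $D_4\subset\cG E_1$, which proves the first claim.

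For orthogonal integral classes $F,v\in H_j$ with $F^2=0$, the Eichler transformation
\[
x\mapsto x+(x\cdot F)v-(x\cdot v)F-\tfrac12v^2(x\cdot F)F
\]
is an integral isometry that is the identity on the other summands. It lies in $\cG$ if $j=3$, or if $F=F_j$. For $j=3$, these transformations generate a Zariski dense subgroup of $\mathrm{SO}(H_3)$, since $H_3$ has two independent rational isotropic vectors. So the span of our tensors over $\delta\in\cG E_1$ is $V\otimes H_3$, where
\[
V=\operatorname{span}\{\delta_1\otimes\delta_2:\delta\in\cG E_1\}\subseteq N_1\otimes N_2,\qquad N_j=F_j^\perp\cap H_j .
\]
We show that $V=N_1\otimes N_2$, which gives the dimension $5\cdot5\cdot6=150$.

The components of $E_1,\dots,E_4$ identify each $N_j/\R F_j$ with $\R^4$, with basis $e_1,\dots,e_4$. Let $\bar V$ be the image of $V$ in $\R^4\otimes\R^4$. The roots of $D_4$ give the tensors $v\otimes v$ for $v=e_k$ and $v=\frac12\sum\pm e_k$. So $\bar V$ contains all symmetric tensors.

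Let $T$ be the class of a generic torus in the direction $(\partial_1+\partial_3)\wedge\partial_4$. The parallel torus through the origin passes through the four points below $E_1,E_2,\gamma E_1,\gamma E_2$. Its image in $Y$ closes up to a sphere, which shows that
\[
\epsilon=\tfrac12\bigl(T-(E_1-\gamma E_1)\pm(E_2-\gamma E_2)\bigr)
\]
is integral for both signs. We have $\gamma T=-T$, and $T$ is orthogonal to $T$, $\beta T$, $F_1$ and $F_2$. So $\epsilon$ is a root with $\gamma\epsilon=-\epsilon$, and it is orthogonal to $\beta\epsilon$, $F_1$ and $F_2$. The product of the reflections in $\epsilon$ and $\beta\epsilon$ lies in $\cG$. It is the identity on $H_2$, and on $N_1/\R F_1$ it is the reflection in $e_1\mp e_2$. The same holds with $E_3,E_4$ in place of $E_1,E_2$.

Thus $\bar V$ is invariant under reflecting the first factor in each vector of an orthogonal basis. Applying these reflections to symmetric tensors gives $\bar V=\R^4\otimes\R^4$. Finally, the Eichler transformations show that $V$ is invariant under the maps $x\mapsto(x\cdot v)F_j$, $v\in N_j$, applied to either factor. So $V$ contains $F_1\otimes F_2$, then $F_1\otimes N_2$ and $N_1\otimes F_2$, and hence all of $N_1\otimes N_2$.
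\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal Y\to\cC^\circ$ be the K3 family, and let $E\to\cC^\circ$ be the fibrewise blow-up of $(\mathcal Y\times T^3)/A$. By Proposition \ref{K3family}, Lemma \ref{basepoint} and Theorem \ref{compare}, it suffices to detect classes from finite wedges of spheres in $\cC^\circ$ in $B\hAut(M)_0$.

For a good root $\delta$, let $\Sigma_\delta\in\pi_2(\cC^\circ)$ be a small sphere linking its wall, joined by a path to a Kummer period. In the full period domain it is the sum of the spheres linking the four walls of $A\delta$. They occur with the same sign, because $A$ acts on triples through $\mathrm{SO}(3)$. At a generic point of a single wall, the two halves of the linking sphere carry the two small resolutions of a deformation of a nodal K3 surface \cite{BR}. Lemma \ref{flop} therefore gives, for a suitable orientation of $\Sigma_\delta$,
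\begin{equation}\label{K3cubic}
C_{\Sigma_\delta^*\mathcal Y}(a)=\sum_{g\in A}(g\delta\cdot a)^3+\ell(a)\,(a\cdot a),
\end{equation}
where the linear form $\ell$ depends on the section.

Choose $150$ good roots with independent tensors $\delta_1\otimes\delta_2\otimes\delta_3$, and let $b=\sum n_\delta\Sigma_\delta$ be a non-trivial integral combination. Extend $a_j\in H_j$ to a class $\tilde a_j$ in the same eigenspace of $H^2(b^*\mathcal Y)$. The classes $\tilde a_j\,dy_j$ are $A$-invariant, so they give classes $\phi_j\in H^3(b^*E)$. The $a_j$ are mutually orthogonal and the product of their characters is trivial. So \eqref{K3cubic} gives
\[
\int_{b^*E}\phi_1\phi_2\phi_3=\pm\tfrac14C_{b^*\mathcal Y}(a_1,a_2,a_3)=\pm\sum_\delta n_\delta(\delta_1\cdot a_1)(\delta_2\cdot a_2)(\delta_3\cdot a_3).
\]
This is non-zero for suitable $a_j$. Lemma \ref{triple} now proves the statement about $\pi_2$.

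For the higher groups, let $X\subset Y$ be a regular neighbourhood of the $A_3$-chain $E_1,E_0,E_2$, and put $\h=H_2(X)$. It is disjoint from its $A$-translates, so $T^3\times X$ embeds in $M$. Restrict to the wedge of the six spheres $\Sigma_\delta$ with $\delta$ a positive root in $\h$.

Over each sphere, a fixed curve $C$ of $\beta$ sweeps out a torus bundle. This bundle is trivial: the fibre of a non-trivial torus bundle over $S^2$ is rationally null-homologous, whereas $F_1\neq0$ in the homology of $\Sigma_\delta^*\mathcal Y$. Take a constant section $\sigma$ of $S^2\times C$. The normal bundle of $C$ is dual to its tangent bundle, so it is trivial along $\sigma$. Thus $\tilde F_1$ is Poincar\'e dual to $S^2\times C$, and
\[
C_{\Sigma_\delta^*\mathcal Y}(a,a',F_1)=\int_{S^2\times C}\tilde a\,\tilde a'=0 .
\]
Since $g\delta\cdot F_1=0$, equation \eqref{K3cubic} gives
\[
\ell(a)(a'\cdot F_1)+\ell(a')(a\cdot F_1)+\ell(F_1)(a\cdot a')=0
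\]
for all $a,a'$. The intersection form has rank greater than two, so $\ell(F_1)=0$, and then $\ell=0$. By Lemma \ref{cubicder}, $D_{\Sigma_\delta}$ acts on $\h\subset L(Y)$ as a non-zero multiple of $\tau_\delta$.

Embed $\mathcal Y$ in $E$ at a generic point of $T^3$ near a fixed circle of $\beta$. Moving this point to the circle deforms $\sigma$ into the bundle of exceptional spheres over $\sigma$. By the triviality of the normal bundle, this sphere bundle is a product and the section is constant. So the class $e'\in L_1(M)$ of the exceptional sphere satisfies $D_{\Sigma_\delta}e'=0$.

Define $\pi\colon M\to X^+\vee\CP^\infty$ by the projection on $T^3\times X$, and on its complement by the Thom class of the exceptional locus containing $e'$. Then $\pi_*$ is the identity on $\h$, and $\pi_*e'=-2e$.

Map $K$ to the wedge of the $\Sigma_\delta$ by the brackets of Proposition \ref{free}. Suppose that a homogeneous element $b\in L(K)$ vanishes in $L(B\hAut(M)_0)$. By Lemma \ref{inner}, $D_b=\ad\eta$ for some $\eta\in L(M)$, and so $[\eta,e']=0$. Apply $\pi_*$ and \eqref{toU}, and let $\eta_0\in U$ be the first component of the image of $\eta$. Then $\eta_0e=\pm e\eta_0$ in $\hat U$. As $\eta_0$ has positive degree, it vanishes. So $b$ acts trivially on $U$, and $b=0$ by Proposition \ref{free}.
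\end{proof}

\end{document}
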